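# A short elementary proof that the cogrowth series of BS(N,N) is D-finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder, Rechnitzer, Janse van Rensburg and Wong proved that the cogrowth series of $\mathrm{BS}(N,N)$ is the constant term of an algebraic series, that it is D-finite, and that the cogrowth rate is algebraic. We give a short, self-contained proof of all three statements. Algebraicity comes from two geometric series. D-finiteness comes from counting dimensions of spaces of polynomials in one variable, with no theorem on diagonals. The count also shows that the differential equation can be taken to have order at most $2N+2$.

## 1. Introduction

Fix $N\ge 1$ and let $\Gamma=\mathrm{BS}(N,N)=\langle a,b\mid a^Nb=ba^N\rangle$. Let $g_{n,k}$ be the number of words of length $n$ in $a^{\pm1},b^{\pm1}$ that represent $a^k$. Put
$$
G(z;q)=\sum_{n,k}g_{n,k}z^nq^k,\qquad C(z)=\sum_n g_{n,0}z^n,\qquad \mu=\limsup_{n\to\infty} g_{n,0}^{1/n}.
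$$
Thus $C$ is the *cogrowth series* and $\mu$ is the *cogrowth rate*.

**Theorem.** *For every $N\ge1$:*

*(a) $G$ is algebraic over $\mathbb Q(z,q)$, of degree at most $N+1$.*

*(b) $C$ is D-finite. More precisely, it satisfies a nonzero homogeneous linear differential equation with coefficients in $\mathbb Q[z]$, of order at most $2N+2$.*

*(c) $\mu$ is an algebraic number.*

### Previous proofs

Apart from the order bound, this is Theorem 4.1 of Elder, Rechnitzer, Janse van Rensburg and Wong [6]. They use Britton's lemma to study two auxiliary languages. Two five-case decompositions of words then give a system of three functional equations, valid for all $\mathrm{BS}(N,M)$. For $N=M$ they solve the system by averaging over roots of unity. They deduce D-finiteness from Lipshitz's theorem that the diagonal of a multivariate D-finite series is D-finite [8].

Bishop [2] proved that the cogrowth series of any group that is virtually $\mathbb Z^n\times F_m$ is the diagonal of a rational function, for every finite generating set. This more general result covers $\mathrm{BS}(N,N)$. It uses theorems of Muller–Schupp, Chomsky–Schützenberger and Denef–Lipshitz, and D-finiteness again follows from [8].

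For the related groups $\langle a_1,\dots,a_k\mid a_1^{p_1}=\dots=a_k^{p_k}\rangle$, Dykema [5] proved the analogous algebraicity statement using operator-valued free probability. Aggarwal, Elder and Rechnitzer [1] treated those groups by systems of equations for walks in the quotient by a central subgroup, followed by [8]. They also obtained asymptotics.

### What is new

1. **No recursive system of equations.** In the Cayley graph of $\Gamma/\langle a^N\rangle$, every $b$-edge is a bridge. Cutting walks in two ways gives two geometric series in a single unknown. This is the Lemma in §2, and for $\mathrm{BS}(N,N)$ it replaces the whole of Section 3 of [6].
2. **No theorem on diagonals.** Taking that unknown as the variable turns $C$ into a formal hyperelliptic integral. One dimension count then gives the differential equation (§3).
3. **The order bound $2N+2$.** To my knowledge this has not been proved before for general $N$. It matches the orders $6,8,10$ computed in [6] for $N=2,3,4$, and the orders $12,22$ guessed there for $N=5,10$.

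Beyond basic algebra, parts (a) and (b) use only the normal form in a free product. Part (c) uses two textbook facts of complex analysis, stated in §4.

### Credit for the ingredients

Cutting walks at separating vertices or edges is standard for free products [10, §9]. Passing to a central quotient while recording the central exponent is also the starting point of [1]. The averaging over roots of unity and the deduction of (c) from (b) are as in [6], and the shape of the average appears in [5, Proposition 3.1]. Counting dimensions modulo derivatives is the classical way to obtain Picard–Fuchs equations; see [3, 4] for modern versions.

## 2. Algebraicity

All series below lie in the field $\mathbb F=\mathbb C(q)((z))$ of formal Laurent series in $z$ with coefficients rational in $q$.

The element $a^N$ is central in $\Gamma$, and $\Gamma/\langle a^N\rangle=(\mathbb Z/N)*\mathbb Z$. We work in the Cayley graph of this quotient. For each vertex $g$ it has an $a$-edge from $g$ to $ga$ and a $b$-edge from $g$ to $gb$. Loops and parallel edges are kept when $N\le2$. A *walk* is a word read from a starting vertex, with inverse letters traversing edges backwards. Let $A=\{1,a,\dots,a^{N-1}\}$ be the $a$-cycle through $1$.

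*Every $b$-edge is a bridge*, meaning that deleting it separates its endpoints. Indeed, consider the set of elements whose free product normal form [9, Chapter IV, §1] begins with a positive power of $b$. The only step that leaves this set is the step from $b$ to $1$. So the edge joining $1$ and $b$ is a bridge, and the other $b$-edges are its translates.

Give a word $w$ the weight $z^{|w|}q^{\sigma(w)}$, where $\sigma(w)$ is its exponent sum in $a$. The map $\sigma$ defines a homomorphism $\Gamma\to\mathbb Z$, and $\langle a^N\rangle\subseteq\langle a\rangle$. Hence $w$ represents $a^k$ in $\Gamma$ if and only if its walk from $1$ ends in $A$ and $\sigma(w)=k$. Therefore:

- $G$ counts the walks from $1$ that end in $A$.
- The part $G_0$ of $G$ in which the exponent of $q$ is divisible by $N$ counts the closed walks at $1$.

Choose a $b$-edge and one of its endpoints. Let $L=1+\cdots$ count the closed walks at that endpoint that do not use that edge. The series $L$ does not depend on the choice, because translations and the automorphism $a\mapsto a,\ b\mapsto b^{-1}$ preserve weights. Put
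$$
t=zL,\qquad x=z^{-1}-2t .
$$
Closed walks have $\sigma\equiv0 \pmod N$, and the automorphism $a\mapsto a^{-1},\ b\mapsto b$ negates $\sigma$. So
$$
t\text{ is unchanged by } q\mapsto\omega q\ \ (\omega^N=1)\ \text{ and by } q\mapsto q^{-1}. \tag{1}
$$

**Lemma.**
$$
zG=\frac1{x-q-q^{-1}}\qquad\text{and}\qquad zG_0=\frac{t}{1-t^2}.
$$

*Proof.* Cut a walk from $1$ to $A$ at each visit to $A$. Since $b$-edges are bridges, each piece is either a single step $a^{\pm1}$ or an excursion. An excursion crosses one of the two $b$-edges at the current vertex, makes a closed walk on the far side without using that edge, and crosses back. Every sequence of such pieces occurs exactly once, so
$$
G=\sum_{j\ge0}\bigl(zq+zq^{-1}+2z^2L\bigr)^j .
$$

Next, cut a closed walk at $1$ at each crossing of the single edge joining $1$ and $b$. Since this edge is a bridge, the crossings alternate in direction and their number is even, say $2j$. The remaining $2j+1$ pieces are arbitrary closed walks, possibly empty, that avoid the edge and are based alternately at $1$ and at $b$. So
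$$
G_0=\sum_{j\ge0}z^{2j}L^{2j+1}.
$$
Summing the two geometric series proves the lemma. ∎

**Proof of (a).** Let $D\in\mathbb Z[X]$ be the monic Chebyshev polynomial of degree $N$, defined by $D(v+v^{-1})=v^N+v^{-N}$. Then
$$
D(X)-q^N-q^{-N}=\prod_{\omega^N=1}\bigl(X-\omega q-(\omega q)^{-1}\bigr),
$$
because both sides are monic of degree $N$ and have the same $N$ distinct roots.

The series $G_0$ is the average of $G(z;\omega q)$ over the $N$th roots of unity. Using the Lemma, (1), and the logarithmic derivative of the product above, we get
$$
\frac{t}{1-t^2}=\frac1N\sum_{\omega^N=1}\frac1{x-\omega q-(\omega q)^{-1}}=\frac{D'(x)}{N\bigl(D(x)-q^N-q^{-N}\bigr)} .
$$
Clearing denominators gives
$$
F(t)=(q^N+q^{-N})\,t,\qquad\text{where}\quad F(T)=T\,D(z^{-1}-2T)+\frac{T^2-1}{N}\,D'(z^{-1}-2T). \tag{2}
$$
The polynomial $F\in\mathbb Q(z)[T]$ has degree at most $N+1$, and $F(0)\neq0$. So $t$ is algebraic of degree at most $N+1$ over $\mathbb Q(z,q)$. By the Lemma, $G\in\mathbb Q(z,q,t)$. ∎

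One could now obtain D-finiteness as in [6], by applying Lipshitz's theorem to $G(zq;q^{-1})$, whose diagonal is $C$. The next section avoids that theorem and also gives the order bound.

## 3. The differential equation

Equation (2) is only quadratic in $q^N$, so we use $t$ as the variable in place of $q$. Write $K=\mathbb Q(z)$ and $d=N+1$. The subscripts $z$ and $q$ denote partial derivatives in $\mathbb F$.

### Step 1: change of variable

Put
$$
y=(q^N-q^{-N})\,t,\qquad \Delta=F(t)^2-4t^2,\qquad P=\frac{tF'(t)-F(t)}N .
$$
By (2), $y^2=\Delta$. Differentiating $F(t)/t=q^N+q^{-N}$ with respect to $q$ gives
$$
P\,t_q=\frac{ty}{q}. \tag{3}
$$
In particular $t_q\ne0$. So $t$ is transcendental over $K$, since otherwise differentiating its minimal polynomial would give $t_q=0$. Thus $K[t]$ is a polynomial ring, in which $\deg P\le d$ and $\deg\Delta\le2d$.

Define two derivations of $\mathbb F$ by
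$$
\partial f=f_q/t_q,\qquad \delta f=f_z-t_z\,\partial f .
$$
They satisfy $\partial t=\delta z=1$ and $\partial z=\delta t=0$, so they are the partial derivatives in the coordinates $(t,z)$. In particular, $\delta$ acts on $K[t]$ by differentiating coefficients, and does not raise degrees.

Define the formal integral "$\oint f\,dt$" by
$$
I(f)=\operatorname{Res}_{q=0}\,(f\,t_q)\in\mathbb C((z)),
$$
where the residue is taken in each coefficient of $z$. The map $I$ is $K$-linear, and
$$
I(\partial f)=0,\qquad I(\delta f)=\frac{\mathrm d}{\mathrm dz}I(f). \tag{4}
$$
Both rules hold because a $q$-derivative has zero residue: we have $(\partial f)\,t_q=f_q$ and $(ft_q)_z-(\delta f)\,t_q=(ft_z)_q$.

Now let
$$
h=\frac{P}{(1-t^2)\,y}.
$$
By (3) and the Lemma, $h\,t_q=zG_0/q$. Since $C$ is the constant term of $G_0$ in $q$,
$$
I(h)=zC(z). \tag{5}
$$

### Step 2: counting dimensions

For odd $m\ge1$, consider the $K$-vector space
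$$
V_m=\left\{\frac{p}{(1-t^2)\,y^m}\ :\ p\in K[t],\ \deg p\le md\right\},\qquad \dim V_m=md+1 .
$$
We have $h\in V_1$. Since $y^2=\Delta$, we also have $V_m\subseteq V_{m+2}$, and for $p\in K[t]$ of degree at most $md$,
$$
\delta\!\left(\frac p{y^m}\right)=\frac{\Delta\,\delta p-\frac m2\,p\,\delta\Delta}{y^{m+2}},\qquad
\partial\!\left(\frac p{y^m}\right)=\frac{\Delta\,\partial p-\frac m2\,p\,\partial\Delta}{y^{m+2}} .
$$
The first numerator has degree at most $(m+2)d$, and $\delta(1-t^2)=0$. Hence $\delta V_m\subseteq V_{m+2}$.

The second numerator has degree at most $(m+2)d-2$, because its coefficient of $t^{(m+2)d-1}$ contains the factor $md-\frac m2\cdot2d=0$. Multiplying numerator and denominator by $1-t^2$ therefore shows that
$$
W_m=\{\partial(p/y^m): p\in K[t],\ \deg p\le md\}\ \subseteq\ V_{m+2}.
$$

The $K$-linear map $p\mapsto\partial(p/y^m)$ is injective. Indeed, if $\partial(p/y^m)=0$, then $p/y^m$ does not depend on $q$. But by (1), and because $m$ is odd, $p/y^m$ changes sign under $q\mapsto q^{-1}$. So $p=0$. It follows that $\dim W_m=md+1$, and so
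$$
\dim\,(V_{m+2}/W_m)=2d .
$$

**Proof of (b).** Take $m=4d-1$. The $2d+1$ elements $h,\delta h,\dots,\delta^{2d}h$ all lie in $V_{m+2}$. So there are $\alpha_0,\dots,\alpha_{2d}\in K$, not all zero, with $\sum_j\alpha_j\,\delta^jh\in W_m$. Apply $I$. By (4) and (5),
$$
\sum_{j=0}^{2d}\alpha_j(z)\,\frac{\mathrm d^j}{\mathrm dz^j}\bigl(zC(z)\bigr)=0 .
$$
Expand the derivatives. If $r$ is the largest index with $\alpha_r\neq0$, the coefficient of $C^{(r)}$ is $z\alpha_r\ne0$. Clearing denominators gives a nonzero equation for $C$ over $\mathbb Q[z]$, of order $r\le 2d=2N+2$. ∎

## 4. The cogrowth rate

We use two classical facts.

- *Pringsheim's theorem* [7, Theorem IV.6]: a power series with nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$ is singular at $z=\rho$.
- *Cauchy's existence theorem*: solutions of a linear differential equation with polynomial coefficients continue analytically along any path that avoids the zeros of the leading coefficient.

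**Proof of (c).** We have $g_{n,0}\le4^n$, and the word $(aa^{-1})^n$ shows that $g_{2n,0}\ge1$. So the radius of convergence $\rho=1/\mu$ of $C$ lies in $[\frac14,1]$. By the first fact, $C$ is singular at $\rho$. By the second, $\rho$ is a zero of the leading coefficient of the equation in (b). That coefficient is a nonzero polynomial over $\mathbb Q$, so $\rho$ and $\mu$ are algebraic. ∎

## 5. Two examples

These are not needed for the proof. Write $Q=q+q^{-1}$.

For $N=1$, equation (2) reads $t+t^{-1}=z^{-1}-Q$. This gives $G=\bigl((1-zQ)^2-4z^2\bigr)^{-1/2}$. Here $P=1-t^2$ and $h=1/y$, so (5) expresses the cogrowth series of $\mathbb Z^2$ as an elliptic integral of the first kind, as expected.

For $N=2$, equation (2) reads $t(x^2-Q^2)=(1-t^2)x$. Substituting $x=Q+1/(zG)$ and $t=(z^{-1}-x)/2$ gives
$$
1+3zQG-(1-4z^2-z^2Q^2)G^2-zQ\bigl((1-zQ)^2-4z^2\bigr)G^3=0,
$$
which is the cubic found in [6].
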